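\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\cl}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On Szeg\H{o} Kernels without Logarithmic Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\ge3$ we attach to a germ of holomorphic curve in $\PP^n$ a strongly
pseudoconvex hypersurface in $\C^n$ and a surface measure whose Szeg\H{o}
kernel has no logarithmic term. The hypersurface determines a general curve up
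to the action of $U(2,n-1)$, so the vanishing of the logarithmic term neither
forces a symmetry nor restricts the CR structure to finitely many parameters.
The main tool is an explicit kernel which reproduces holomorphic functions up to
a smooth error.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we construct an infinite-dimensional family of strongly
pseudoconvex hypersurfaces whose Szeg\H{o} kernels have no logarithmic term.
On a strongly pseudoconvex domain $D=\{r>0\}\subset\subset\C^n$ with smooth
boundary, the Szeg\H{o} kernel of a smooth positive measure on $\p D$ has the
form
\begin{equation}\label{eq:exp}
\Pi(Z,Z)=\varphi\, r^{-n}+\psi\log r,\qquad \varphi,\psi\in C^\infty(\cl D),
\end{equation}
and the Bergman kernel has the same form with exponent $-n-1$
\cite{Fefferman74,BS}. Ramadanov \cite{Ramadanov} conjectured that the
logarithmic term of the Bergman kernel is absent only in the case of the ball.
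For $n=2$ its absence does force the boundary to be spherical \cite{Graham}; see
\cite{Hirachi} for the Szeg\H{o} kernel. In higher dimensions Engli\v{s} and
Zhang \cite{EZ} found non-spherical boundaries on which the logarithmic terms
vanish, and further examples appear in \cite{EXX,LuShi}. These examples are
circle bundles over K\"ahler manifolds, and among circle bundles the vanishing
of the logarithmic term is subject to local rigidity theorems
\cite{LuTian,LPZ,LuShi}.

This leaves a local form of Ramadanov's problem. \emph{Does the vanishing of the
logarithmic term force a hypersurface to have a symmetry, or at least confine
its CR structure to a family with finitely many parameters?} We do not know of a
place where the question is posed in these words, or of an earlier answer. For
the Szeg\H{o} kernel of a smooth surface measure we answer both parts in the
negative, in every dimension $n\ge3$, and we do the same for the Bergman kernel
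of a smooth positive weight. The results are local, and they use the freedom to
choose the measure. They do not decide Ramadanov's conjecture for the unweighted
Bergman kernel, or its analogue for Fefferman's invariant measure.

In section 2, we define a hypersurface $M_\gamma$ for each holomorphic germ
$\gamma$, together with a measure and an explicit kernel. In section 3, we prove
that this kernel differs from the Szeg\H{o} kernel by a smooth function. In
section 4, we find all local CR equivalences between the hypersurfaces
$M_\gamma$ for general $\gamma$. In section 5, we conclude that they have
infinitely many moduli and in general no infinitesimal automorphisms, and that
they make up almost the whole boundary of domains arbitrarily close to the ball.

\medskip

{\bf Standing assumption.} Throughout, $n\ge3$ and $\gamma$ is a germ at
$0\in\C$ of a holomorphic map into $\C^{n-1}$ with $\gamma(0)=\gamma'(0)=0$.

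\section{Background}

We say that a kernel has \emph{no logarithmic term} on an open part of $\p D$ if
the function $\psi$ in \eqref{eq:exp} vanishes to infinite order there. This
property depends only on that part of the boundary and on the measure near it,
and it is preserved by local biholomorphisms which preserve the measure
\cite{BS}.

Give $V=\C^{n+1}$ the Hermitian form of signature $(2,n-1)$
\[
\ip xy=x_0\cl y_0+x_1\cl y_1-x_2\cl y_2-\dots-x_n\cl y_n .
\]
For $z\in\C$ near $0$ and $u\in\C^{n-1}$, put
\[
c(z)=(1,z,\gamma(z)),\qquad v(u)=(0,1,u).
\]
A point $Z=(z,u)\in\C^n$ determines the line $\ell(Z)$ through $c(z)$ and $v(u)$
in $\PP(V)$. Thus $\C^n$ parametrizes lines meeting the curve $c$. Since
$c'(z)=v(\gamma'(z))$, the tangent line to the curve corresponds to the point
$\tau(z)=(z,\gamma'(z))$. For $Z=(z,u)$ and $W=(w,u')$ let
\begin{align*}
\kappa(z,w)&=\ip{c(z)}{c(w)},\\
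\rho(Z,W)&=\ip{c(z)}{c(w)}\ip{v(u)}{v(u')}-\ip{c(z)}{v(u')}\ip{v(u)}{c(w)} .
\end{align*}
These functions are holomorphic in the first variable and Hermitian symmetric.
We write $\rho(Z)=\rho(Z,Z)$.

\begin{defn}
For a small $\epsilon>0$ we set
\[
\W=\{|z|<\epsilon,\ \rho(Z)>0\},\qquad M_\gamma=\{|z|<\epsilon,\ \rho(Z)=0\}.
\]
On $M_\gamma$ we use the measure $d\nu_{n-1}=dS/|\nabla\rho|=\delta(\rho)\,dV$,
where $dS$ is Euclidean surface measure. On $\W$ we use the measure
$d\nu_n=\kappa(z,z)^{-1}dV$.
\end{defn}

The vector $c(w)$ is positive for small $w$, so the form
\[
h_w(x,y)=\ip xy-\frac{\ip x{c(w)}\ip{c(w)}y}{\kappa(w,w)}
\]
descends to $V/\C c(w)$ and has signature $(1,n-1)$ there. It is negative
definite on the vectors $(0,0,u)$, and $\rho(W)=\kappa(w,w)\,h_w(v(u'),v(u'))$.
Hence the fiber
\[
B_w=\{u':\rho(w,u')>0\}
\]
is an ellipsoid. Every $x\in V$ with $h_w(x,x)>0$ can be written uniquely as
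\begin{equation}\label{eq:xsu}
x=x_0\,c(w)+s\,v(u'),\qquad s=x_1-x_0w\ne0,\quad u'\in B_w .
\end{equation}

We shall also need the projections of $v(u)$ and $c'(z)$ along $c(z)$ onto the
hyperplane $c(w)^\perp$. With $\kappa=\kappa(z,w)$, they are
\begin{equation}\label{eq:ab}
a=v(u)-\lambda\, c(z),\quad \lambda=\frac{\ip{v(u)}{c(w)}}{\kappa};\qquad
b=c'(z)-\mu\, c(z),\quad \mu=\frac{\ip{c'(z)}{c(w)}}{\kappa}.
\end{equation}
All four quantities are antiholomorphic in $w$, and the definition of $\rho$
gives
\begin{equation}\label{eq:four}
\begin{aligned}
\rho(Z,W)&=\kappa\, h_w(a,v(u')),&\qquad \rho(Z,\tau(w))&=\kappa^2\lambda_{\cl w},\\
\rho(\tau(z),W)&=\kappa\, h_w(b,v(u')),&\qquad \rho(\tau(z),\tau(w))&=\kappa^2\mu_{\cl w}.
\end{aligned}
\end{equation}
Finally, let $\gamma[z,w]=(\gamma(z)-\gamma(w))/(z-w)$, with
$\gamma[z,z]=\gamma'(z)$.

\begin{prop}\label{prop:geom}
If $\epsilon$ is small enough, then the following hold.
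\begin{enumerate}
\item[(a)] For $|z|,|w|\le2\epsilon$ we have $|\kappa(z,w)-1|<\frac12$ and
$\gamma[z,w]\in B_w\subset\{|u'|<2\}$.
\item[(b)] There is a bounded strongly pseudoconvex domain $D\subset\C^n$ with
smooth boundary such that $D\cap\{|z|<\epsilon\}=\W$.
\item[(c)] Let $Z,W\in\cl\W$. If $\rho(Z)>0$ or $z\ne w$, then $h_w(a,a)>0$ and
$\rho(Z,W)\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) holds by continuity, since $\kappa(0,0)=1$, $\gamma[0,0]=0$ and $B_0$
is the unit ball.

For bounded $u$ we have
\[
\rho(Z)=1-|u|^2-|z|^2|u|^2+O(|z|^3).
\]
At the points with $z=0$ and $|u|=1$ the complex Hessian of $-\rho$ is therefore
the identity. For small $\epsilon$ it follows that near
$\{\rho=0,\ |z|\le2\epsilon\}$ the function $-\rho$ is strictly plurisubharmonic
and has positive radial derivative in $u$. The function
$|z|^2+\frac18\epsilon^2|u|^2-\frac94\epsilon^2$ has the same two properties
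there, and it is negative on $\cl\W$. A regularized maximum of these two
functions defines a domain $D$ as in (b).

For (c), regard $\lambda$ as a function of $w$. As $a\perp c(w)$,
\[
h_w(a,a)=\ip aa=\frac{\rho(Z)}{\kappa(z,z)}+\kappa(z,z)\,|\lambda(w)-\lambda(z)|^2 .
\]
At $z=w=0$ we have $\lambda_{\cl w}=1$ for every $u$. So for small $\epsilon$ we
have $|\lambda_{\cl w}-1|\le\frac12$ for $|z|,|w|\le\epsilon$ and $|u|\le2$, and
hence $|\lambda(w)-\lambda(z)|\ge\frac12|w-z|$. This proves $h_w(a,a)>0$. In
signature $(1,n-1)$ a positive vector is not orthogonal to any nonzero vector of
nonnegative square. Thus $h_w(a,v(u'))\ne0$, and \eqref{eq:four} gives
$\rho(Z,W)\ne0$.
\end{proof}

We fix such an $\epsilon$ and such a domain $D$. From now on $m=n-1$ refers to
the Szeg\H{o} kernel and $m=n$ to the weighted Bergman kernel. In both cases
$d\nu_m=d\nu_{m,w}(u')\,dA(w)$, where $dA$ is area measure and
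\[
d\nu_{n-1,w}=\delta(\rho)\,dV(u')\ \text{ on }\p B_w,\qquad
d\nu_{n,w}=\kappa(w,w)^{-1}dV(u')\ \text{ on }B_w .
\]
For a function $f$ holomorphic on $\W$ and $x$ as in \eqref{eq:xsu}, put
\[
\hat f(w,x)=s^{-m}f(w,u').
\]
Then $\hat f$ is holomorphic, homogeneous of degree $-m$ in $x$, and unchanged
when a multiple of $c(w)$ is added to $x$.

\begin{prop}\label{prop:fiber}
Let $f$ be holomorphic on $\W$ and smooth up to $M_\gamma$. If $h_w(x,x)>0$, then
\begin{equation}\label{eq:fiber}
\int \frac{f(w,u')}{h_w(x,v(u'))^{m}}\,d\nu_{m,w}(u')
=\frac{\pi^{n-1}}{(m-1)!}\,\hat f(w,x).
\end{equation}
\end{prop}

\begin{proof}
Identify $V/\C c(w)$ with $\C^n$ by means of the standard basis vectors
$e_1,\dots,e_n$, so that $v(u')=(1,u')$. Let $H$ be the matrix of $h_w$. The
Gram determinant of the basis $c(w),e_1,\dots,e_n$ of $V$ has modulus $1$, and it
equals $\kappa(w,w)\det H$. Hence $|\det H|=\kappa(w,w)^{-1}$, and
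\[
d\nu_{n-1,w}=|\det H|\,\delta\bigl(h_w(v(u'),v(u'))\bigr)\,dV(u'),\qquad
d\nu_{n,w}=|\det H|\,dV(u').
\]
If $h_w$ is the standard form $h$ with matrix $\operatorname{diag}(1,-1,\dots,-1)$,
then \eqref{eq:fiber} is the classical Szeg\H{o} or Bergman formula on the unit
ball of $\C^{n-1}$. In general choose $g\in GL_n(\C)$ with $h_w(x,y)=h(gx,gy)$,
so that $|\det g|^2=|\det H|$. Write $g\,v(u')=j(u')\,v(\phi(u'))$. Then $\phi$
maps $B_w$ onto the unit ball, with complex Jacobian $j^{-n}\det g$. Under $\phi$
the measure of the unit ball or sphere pulls back to $|j|^{-2m}d\nu_{m,w}$. The
function $\hat f\circ g^{-1}$ contributes a factor $j^m$, and the kernel
contributes a factor $\cl j^{\,m}$. These factors cancel, and \eqref{eq:fiber}
follows.
\end{proof}

\begin{defn}
For $m=n-1$ or $m=n$ we define
\begin{equation}\label{eq:S}
S_m(Z,W)=\frac{(m-1)!}{\pi^n}\,\kappa(z,w)^{m-2}
\left(\frac{m\,\rho(\tau(z),W)\,\rho(Z,\tau(w))}{\rho(Z,W)^{m+1}}
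-\frac{\rho(\tau(z),\tau(w))}{\rho(Z,W)^{m}}\right).
\end{equation}
\end{defn}

The kernel $S_m$ is holomorphic in $Z$, and $S_m(W,Z)=\cl{S_m(Z,W)}$.

\subsection{The kernel of a line}

Let $\gamma=0$. Then $\kappa=1+z\cl w$ and $\rho=1-\kappa\,u\cdot\cl{u'}$, and we
may let $z$ range over all of $\C$. The hypersurface is a chart of a circle
bundle over $\PP^1\times\PP^{n-2}$, as in the examples of \cite{EZ}. Formula
\eqref{eq:S} becomes
\begin{equation}\label{eq:line}
S_{n-1}(Z,W)=\frac{(n-2)!}{\pi^n}\,\kappa^{n-3}
\left(\frac{n-1}{\rho^{n}}-\frac1{\rho^{n-1}}\right).
\end{equation}
This can be checked directly. The monomials $z^ju^\alpha$ with $|\alpha|=k$ and
$0\le j\le k+n-3$ are orthogonal for $\nu_{n-1}$, with squared norms
\[
\frac{\pi^n\,\alpha!\,j!\,(k+n-3-j)!}{((k+n-2)!)^2}.
\]
Their reproducing kernel is
\[
\frac{\kappa^{n-3}}{\pi^n}\sum_{k\ge0}\frac{(k+n-2)\,(k+n-2)!}{k!}\,(1-\rho)^k,
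\]
which sums to \eqref{eq:line}.

\begin{rem}
The lines meeting a curve form the classical example of an admissible complex in
integral geometry. Kirillov \cite{Kirillov} showed that a function on complex
space can be recovered from its integrals over these lines by a local formula;
see also \cite{GGV,Goncharov}. Proposition \ref{prop:rep} below is a counterpart
of this locality for the Szeg\H{o} projection, although its proof does not use
the inversion formula.
\end{rem}

\section{A reproducing formula and the boundary singularity}

Extend $\nu_{n-1}$ to a smooth positive measure on $\p D$, and extend $\nu_n$ to
a measure on $D$ with density smooth and positive on $\cl D$. Let $\Pi_{n-1}$ be
the corresponding Szeg\H{o} kernel and $\Pi_n$ the corresponding Bergman kernel.
We use the same symbols for the projections. Put
$\W'=\W\cap\{|z|<\epsilon/2\}$.

\begin{thm}\label{thm:kernel}
For $m=n-1$ and for $m=n$, the difference $\Pi_m-S_m$ extends smoothly to
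$\cl{\W'}\times\cl{\W'}$. In particular, neither kernel has a logarithmic term
on $M_\gamma\cap\{|z|<\epsilon/2\}$.
\end{thm}

The proof rests on the following identity. Fix a function $\chi(w)$, smooth and
real-valued, with compact support in $\{|w|<\epsilon\}$ and equal to $1$ for
$|w|\le2\epsilon/3$. We write $\p_y$ for the derivative of a function of $x\in V$
in the direction $y\in V$.

\begin{prop}\label{prop:rep}
Let $f$ be holomorphic on $\W$ and smooth up to $M_\gamma$. For $Z\in\W'$,
\begin{equation}\label{eq:rep}
\int\chi(w)\,S_m(Z,W)f(W)\,d\nu_m(W)=f(Z)+Rf(Z).
\end{equation}
Here $R$ is a continuous linear operator from $\mathcal O(\W)$, with the topology
of locally uniform convergence, to $C^\infty(\cl{\W'})$.
\end{prop}

\begin{proof}
Fix $Z\in\W'$. By Proposition \ref{prop:geom}(c), $h_w(a,a)>0$ for all
$|w|<\epsilon$. When we substitute \eqref{eq:four} into \eqref{eq:S}, all powers
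of $\kappa$ cancel:
\[
S_m(Z,W)=\frac{(m-1)!}{\pi^n}\left(
\frac{m\,\lambda_{\cl w}\,h_w(b,v(u'))}{h_w(a,v(u'))^{m+1}}
-\frac{\mu_{\cl w}}{h_w(a,v(u'))^{m}}\right).
\]
Apply \eqref{eq:fiber} and its derivative in the direction $b$ at $x=a$. This
gives
\[
\pi\int S_m(Z,W)f(W)\,d\nu_{m,w}(u')
=-\lambda_{\cl w}\,(\p_b\hat f)(w,a)-\mu_{\cl w}\,\hat f(w,a).
\]
By \eqref{eq:ab} we have $\p_b=\p_{c'(z)}-\mu\,\p_{c(z)}$ and
$\p_{\cl w}\bigl[\hat f(w,a)\bigr]=-\lambda_{\cl w}\,(\p_{c(z)}\hat f)(w,a)$.
Therefore
\begin{equation}\label{eq:step1}
\pi\int S_m(Z,W)f(W)\,d\nu_{m,w}(u')
=-\lambda_{\cl w}\,e(w,a)-\p_{\cl w}\bigl[\mu\,\hat f(w,a)\bigr],
\end{equation}
where $e=\p_{c'(z)}\hat f$.

We next find a primitive for the first term on the right. Let
$d=v(\gamma[z,w])$, so that
\begin{equation}\label{eq:d}
c(z)=c(w)+(z-w)\,d,\qquad d=c'(z)\ \text{ when }w=z .
\end{equation}
For $x$ as in \eqref{eq:xsu} set $y=x-sd$, and define
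\begin{equation}\label{eq:G}
G(w,x)=-s\int_1^\infty e(w,y+tsd)\,dt
=-s^{-m}\int_1^\infty e\bigl(w,v(u_t)\bigr)\,\frac{dt}{t^{m+1}},
\end{equation}
where $u_t=t^{-1}u'+(1-t^{-1})\gamma[z,w]$. The two integrals agree because
$y+tsd\equiv ts\,v(u_t)$ modulo $c(w)$, and $e$ is homogeneous of degree $-m-1$.
The segment $\{u_t\}$ lies in $B_w$ by Proposition \ref{prop:geom}(a) and
convexity. So $G$ is holomorphic in $(z,w,x)$, and it is unchanged when a
multiple of $c(w)$ is added to $x$.

Moving $x$ in the direction $d$ changes $s$ at unit rate and leaves $y$ fixed.
Hence
\[
\p_dG=-\int_1^\infty\frac{\p}{\p t}\bigl[t\,e(w,y+tsd)\bigr]\,dt=e(w,x).
\]
When $w=z$ we have $e=\p_d\hat f$, and the first integral in \eqref{eq:G} gives
$G(z,x)=\hat f(z,x)$. In this case $a\equiv v(u)$ modulo $c(z)$, so
\begin{equation}\label{eq:diag}
G(w,a)\big|_{w=z}=f(Z).
\end{equation}
By \eqref{eq:d} we have $\p_{c(z)}G=(z-w)\,\p_dG=(z-w)\,e$, and thus
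\[
\p_{\cl w}\bigl[G(w,a)\bigr]=-\lambda_{\cl w}\,(\p_{c(z)}G)(w,a)
=(w-z)\,\lambda_{\cl w}\,e(w,a).
\]
For $w\ne z$, the right side of \eqref{eq:step1} is therefore $-\p_{\cl w}\Theta$,
where
\[
\Theta=\frac{G(w,a)}{w-z}+\mu\,\hat f(w,a).
\]
Multiply by $\chi$ and integrate in $w$. The Cauchy--Green formula and
\eqref{eq:diag} give \eqref{eq:rep} with
\[
Rf(Z)=\frac1\pi\int\chi_{\cl w}\,\Theta\,dA(w).
\]

It remains to examine $R$. If $Z\in\cl{\W'}$ and $w$ is in the support of
$\chi_{\cl w}$, then $|w-z|\ge\epsilon/6$. By Proposition \ref{prop:geom}(c),
$h_w(a,a)>0$ on this compact set of parameters. The points $(w,u_t)$ that occur
in \eqref{eq:G} for $x=a$ thus remain in a compact subset of $\W$, and they
depend smoothly on $Z$. So every derivative of $Rf$ on $\cl{\W'}$ is bounded in
terms of finitely many derivatives of $f$ on that compact set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
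We follow the usual passage from a local reproducing formula to the true kernel
(compare \cite{KS,BBS}). It requires two standard facts about the strongly
pseudoconvex domain $D$ \cite{FK,BS}. First, the projection $\Pi_m$ maps
$C^\infty(\cl D)$ continuously into itself, where for $m=n-1$ one restricts to
the boundary before projecting. In particular the kernel $\Pi_m$ is smooth on
$D\times\cl D$ and on $\cl D\times D$. Second, the canonical solution operator
for $\cl\p$ is continuous from the closed $(0,1)$-forms smooth on $\cl D$ to
$C^\infty(\cl D)$.

Let $Z,Y\in\W'$ and apply \eqref{eq:rep} to $f=\Pi_m(\cdot,Y)$. We obtain
\begin{equation}\label{eq:one}
\int\chi(w)\,S_m(Z,W)\,\Pi_m(W,Y)\,d\nu_m(W)=\Pi_m(Z,Y)+R_1(Z,Y).
\end{equation}
The function $R_1$ is smooth on $\cl{\W'}\times\cl{\W'}$, since
$Y\mapsto\Pi_m(\cdot,Y)$ is a smooth map from $\cl D$ to $\mathcal O(\W)$.

The complex conjugate of the left side of \eqref{eq:one} is $(\Pi_mk_Z)(Y)$,
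where $k_Z=\chi\,S_m(\cdot,Z)$ is extended by zero to $\cl D$. By Proposition
\ref{prop:geom}(c), the closed form $\cl\p k_Z=S_m(\cdot,Z)\,\cl\p\chi$ is smooth
on $\cl D$ and depends smoothly on $Z\in\cl{\W'}$. Let $g_Z$ be the canonical
solution of $\cl\p g_Z=\cl\p k_Z$. Then $g_Z(Y)$ and $(\Pi_mg_Z)(Y)$ are smooth
on $\cl{\W'}\times\cl{\W'}$. The function $k_Z-g_Z$ is holomorphic on $D$ and
smooth on $\cl D$, so it is fixed by $\Pi_m$. Hence
\[
(\Pi_mk_Z)(Y)=S_m(Y,Z)-g_Z(Y)+(\Pi_mg_Z)(Y).
\]
Comparing this with \eqref{eq:one}, we see that $\Pi_m-S_m$ is smooth.

Consequently $\rho(Z)^{m+1}\Pi_m(Z,Z)$ is smooth up to the boundary, which
forces the coefficient of the logarithm to vanish to infinite order.
\end{proof}

\begin{rem}
The curve is arbitrary, and the proof shows why it can be. After integration over
the fibers, the dependence on $\cl w$ enters only through $\lambda$ and an exact
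term. This uses the normalization $|\det H|=\kappa(w,w)^{-1}$ in Proposition
\ref{prop:fiber}. It is the reason for the weight in $\nu_n$, and the reason that
the argument does not apply to Lebesgue measure.
\end{rem}

\section{Comparison of two hypersurfaces}

We call $\gamma$ \emph{general} if the curve $c$ is not contained in any
hypersurface of degree three in $\PP(V)$, reducible or not. Such a curve lies in
no hyperplane, and hence in no plane. Objects attached to a second germ
$\tilde\gamma$ will carry a tilde. If $g\in U(2,n-1)$ maps an arc of $c$ into
$\tilde c$, then it carries lines meeting that arc to lines meeting $\tilde c$,
and so it induces a local equivalence of the hypersurfaces. We show that there
are no others.

\begin{thm}\label{thm:equiv}
Let $\tilde\gamma$ be general, and let $F$ be a smooth CR diffeomorphism from a
neighborhood of a point $p\in M_\gamma$ onto an open subset of $M_{\tilde\gamma}$.
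Then there are $g\in U(2,n-1)$ and a local biholomorphism $\zeta$ of $\C$ such
that, near $p$,
\[
F(z,u)=(\zeta(z),F_2(z,u)),\qquad g\,c(z)\in\C\,\tilde c(\zeta(z)),\qquad
\tilde\ell(F(Z))=g\,\ell(Z).
\]
\end{thm}

\begin{proof}
Both hypersurfaces are real-analytic and strongly pseudoconvex, so $F$ extends
biholomorphically to a neighborhood $U$ of $p$ \cite{Pinchuk,Lewy}. After
shrinking $U$, the invariance of Segre varieties \cite{Webster} says that
\begin{equation}\label{eq:segre}
\tilde\rho(F(Z),F(W))=0\iff\rho(Z,W)=0\qquad(Z,W\in U).
\end{equation}
Call a connected holomorphic arc $\Lambda\subset U$ a \emph{pencil} if there is a
connected complex submanifold $Y\subset U$ of codimension two with $\rho=0$ on
$Y\times\Lambda$. By \eqref{eq:segre}, $F$ maps pencils to pencils.

\emph{Step 1: $F$ maps fibers to fibers.} Since $n\ge3$, the fiber
$\{z=\text{const}\}$ through $p$ contains a line $t\mapsto p+t\xi$ which is
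complex tangent to $M_\gamma$ at $p$. The function $\rho(Z,W)$ is affine in
$\cl{u'}$, so
\[
\rho(Z,p+t\xi)=\rho(Z,p)+\cl t\,\rho_1(Z).
\]
Both $\rho(\cdot,p)$ and $\rho_1$ vanish at $p$. Their differentials there are
independent, because the first annihilates $\xi$, while the value of the second
on $\xi$ is a nonzero value of the Levi form. So this line is a pencil near $p$.
By the implicit function theorem, the same is true of all nearby lines in the
fiber.

Let $\mathcal F$ be a small connected neighborhood of $p$ in its fiber, and
suppose that the first component of $F$ is not constant on $\mathcal F$. There is
then a nonempty open set of pairs $(Z_1,Z_2)\in\mathcal F^2$ which lie on one of
these pencils and at which the first component of $F$ takes different values. By
Proposition \ref{prop:pencil} below, the lines $\tilde\ell(F(Z_1))$ and
$\tilde\ell(F(Z_2))$ meet. This is an analytic condition, so it holds for all
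pairs in $\mathcal F^2$.

Lines which meet pairwise either lie in one plane or pass through one point. In
the first case $\tilde c$ would lie in that plane, which is excluded. In the
second case a line of the family is determined by the point where it meets
$\tilde c$, unless that is the common point. Then $F(\mathcal F)$ would have
dimension at most one, whereas $\dim\mathcal F=n-1\ge2$. This contradiction shows
that $F$ maps $\mathcal F$ into a fiber. The same applies at the points of
$M_\gamma$ near $p$, so $F(z,u)=(\zeta(z),F_2(z,u))$.

\emph{Step 2: $F$ comes from an isometry of vector bundles.} For each $z$, the
map $F_2(z,\cdot)$ sends a piece of $\p B_z$ into $\p\tilde B_{\zeta(z)}$. These
are projective images of the unit sphere in $\C^{n-1}$, so the map is projective
by the theorem of Poincar\'e and Alexander \cite{Alexander}. It lifts to a linear
isomorphism
\[
A(z):V/\C c(z)\longrightarrow V/\C\tilde c(\zeta(z)),
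\]
which we may take to be holomorphic in $z$. The Hermitian forms
$A(z)^*\tilde h_{\zeta(z)}$ and $h_z$ have the same null cone and signature
$(1,n-1)$. Thus $A(z)^*\tilde h_{\zeta(z)}=e^{\vartheta(z)}h_z$ for a smooth real
function $\vartheta$.

The dual of $V/\C c(z)$ is the hyperplane $E_z\subset V^*$ annihilating $c(z)$,
and the dual of $h_z$ is the restriction of the constant Hermitian form on $V^*$.
The second fundamental form of $E$ takes values in a line bundle, so by the Gauss
equation the curvature endomorphism of $E$ has rank at most one. The same holds
for $\zeta^*\tilde E$. Under $A$ the two curvatures differ by
$\pm\vartheta_{z\cl z}$ times the identity. As the bundles have rank $n\ge3$, we
get $\vartheta_{z\cl z}=0$. After multiplying $A$ by a holomorphic function we
may assume $\vartheta=0$.

\emph{Step 3: the isometry is constant.} We use Calabi's polarization argument
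\cite{Calabi}. The transpose $A(z)^t:\tilde E_{\zeta(z)}\to E_z$ is an isometry.
For holomorphic sections $\alpha,\beta$ of $\zeta^*\tilde E$, polarization gives
\[
\ip{A(z)^t\alpha(z)}{A(w)^t\beta(w)}=\ip{\alpha(z)}{\beta(w)} .
\]
Each of the two families of hyperplanes spans $V^*$, and the form on $V^*$ is
nondegenerate. So the maps $A(z)^t$ are the restrictions of a single linear
isometry of $V^*$. Its transpose $g\in U(2,n-1)$ maps $\C c(z)$ to
$\C\tilde c(\zeta(z))$ and induces $A(z)$, as required.
\end{proof}

\begin{prop}\label{prop:pencil}
Let $\gamma$ be general, and let $\Lambda$ be a pencil on which the coordinate
$w$ is not constant. Then the lines $\ell(W)$, $W\in\Lambda$, pass through a
common point.
\end{prop}

\begin{proof}
For $x\in V$ and $W=(w,u')$, put
\[
P_x(W)=\ip{c(w)}{x}\,v(u')-\ip{v(u')}{x}\,c(w).
\]
This vector is orthogonal to $x$, and it represents a point of $\ell(W)$ when it
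is nonzero. We have $P_{c(z)}(W)\ne0$ because $\kappa\ne0$, and
\[
\rho(Z,W)=\ip{v(u)}{P_{c(z)}(W)}.
\]
Let $Y$ be the submanifold in the definition of a pencil. For fixed $z$, the
vectors $P_{c(z)}(W)$ with $W\in\Lambda$ are orthogonal to $c(z)$ and to all
$v(u)$ with $(z,u)\in Y$.

Suppose first that $z$ is constant on $Y$. Since $\dim Y=n-2$, the vectors $c(z)$
and $v(u)$ just mentioned span a subspace of dimension at least $n$. So the
vectors $P_{c(z)}(W)$ are all proportional, and they give the common point.

Suppose instead that $z$ is not constant on $Y$. For $z$ in an open set, the
fiber of $Y$ over $z$ has dimension $n-3$, so the vectors $c(z)$ and $v(u)$ span
a subspace of dimension at least $n-1$. The vectors $P_{c(z)}(W)$ then span a
subspace of dimension at most two. Hence, for any $W_1,W_2,W_3\in\Lambda$,
\begin{equation}\label{eq:cubic}
P_x(W_1)\wedge P_x(W_2)\wedge P_x(W_3)=0
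\end{equation}
whenever $x$ lies on the curve $c$. The components of the left side are complex
conjugates of cubic forms in $x$. As $\gamma$ is general, \eqref{eq:cubic} holds
for all $x\in V$.

Write $W_j=(w_j,u_j')$. The curve lies in no plane, so for each $j$ the vectors
$c(w_1)$, $c(w_2)$, $c(w_3)$, $v(u'_j)$ are independent for some triple in
$\Lambda^3$. By analyticity there is one triple for which this holds for all
three values of $j$. Choose $x$ orthogonal to $c(w_1),c(w_2),c(w_3)$ and to none
of the $v(u'_j)$. Then $P_x(W_j)$ is a nonzero multiple of $c(w_j)$ for each $j$,
which contradicts \eqref{eq:cubic}. So the second case does not occur.
\end{proof}

\section{Comparison with the sphere}

In this section we replace $\epsilon$ by $\epsilon/2$, so that Theorem
\ref{thm:kernel} applies on all of $M_\gamma$. The next theorem answers the
question in the introduction.

\begin{thm}\label{thm:moduli}
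Let $n\ge3$. For every $N$ there is a family of real-algebraic strongly
pseudoconvex hypersurfaces in $\C^n$, depending on $N$ real parameters, with the
following properties.
\begin{enumerate}
\item[(a)] Each member has a real-analytic positive surface measure whose
Szeg\H{o} kernel has no logarithmic term, and a real-analytic positive weight
whose Bergman kernel has no logarithmic term.
\item[(b)] No member is spherical near any point.
\item[(c)] No open subset of a member has a nonzero infinitesimal CR
automorphism.
\item[(d)] No open subset of one member is CR equivalent to an open subset of
another.
\end{enumerate}
\end{thm}

\begin{proof}
Every $M_\gamma$ satisfies (a), by Theorem \ref{thm:kernel}.

Let $\gamma$ be general. By Theorem \ref{thm:equiv}, the local automorphisms
fixing a point $p\in M_\gamma$ preserve the subspace $\{dz=0\}$ of the complex
tangent space at $p$. This subspace is proper and has dimension $n-2\ge1$. On the
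sphere the isotropy group is transitive on the complex tangent directions, so
(b) holds.

Suppose next that an open subset of $M_\gamma$ has a nonzero infinitesimal CR
automorphism. By Theorem \ref{thm:equiv}, its local flow is induced by projective
transformations $g_t$ preserving the curve. The curve contains $n+2$ points in
general position, so $g_t$ is determined by its action on the curve and depends
smoothly on $t$. Differentiating, we find a projective vector field which is
tangent to $c$ and not identically zero on it. So (c) holds unless an arc of $c$
is an integral curve of a projective vector field.

Now let $\mathcal P_d$ be the space of polynomial maps $\gamma$ of degree at most
$d$ with $\gamma(0)=\gamma'(0)=0$. Its complex dimension is $(n-1)(d-1)$, and
distinct elements give distinct irreducible algebraic curves. The map
\[
\gamma(z)=(z^4,z^{16},\dots,z^{4^{n-1}})
\]
is general, because the cubic monomials in the coordinates of $c(z)$ are distinct
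powers of $z$. For $d\ge4^{n-1}$ the general maps therefore form a nonempty
Zariski open subset of $\mathcal P_d$. An integral curve of a projective vector
field is determined by the field and one point. So the maps which give such
curves form a constructible set of dimension at most $n(n+2)+n$. For large $d$,
(a), (b) and (c) hold on a nonempty Zariski open set
$\mathcal P_d'\subset\mathcal P_d$.

If two elements of $\mathcal P_d'$ give locally equivalent hypersurfaces, then by
Theorem \ref{thm:equiv} their algebraic curves are congruent under $PU(2,n-1)$.
Congruence is a semialgebraic equivalence relation whose classes have real
dimension at most $n(n+2)$. It therefore has a semialgebraic set of
representatives of real dimension at least
\[
2(n-1)(d-1)-n(n+2).
\]
For large $d$ this set contains a cell of dimension $N$, and the corresponding
family satisfies (d).
\end{proof}

Because the logarithmic term is locally determined, these examples can be placed
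on the boundary of a domain close to the ball.

\begin{thm}\label{thm:ball}
Let $n\ge3$, and let $\mathcal U$ be a neighborhood of a point $P$ of the unit
sphere in $\C^n$. There are strongly convex domains, arbitrarily close to the
ball in the $C^\infty$ topology, and smooth positive measures on their
boundaries, with the following property. Outside $\mathcal U$ the Szeg\H{o}
kernel has no logarithmic term, although the boundary there is nowhere spherical
and has no nonzero local infinitesimal CR automorphism.
\end{thm}

\begin{proof}
Take a hypersurface from Theorem \ref{thm:moduli}. In suitable holomorphic
coordinates $(y,t)\in\C^{n-1}\times\C$ centered at one of its points, it is given
by
\[
\operatorname{Im}t=|y|^2+E(y,\operatorname{Re}t),\qquad
E=O\bigl(|y|^3+|y|\,|\operatorname{Re}t|+|\operatorname{Re}t|^2\bigr).
\]
The dilation $(y,t)\mapsto(y/\eta,t/\eta^2)$ replaces $E$ by
$E_\eta=\eta^{-2}E(\eta y,\eta^2\operatorname{Re}t)$. As $\eta\to0$, this
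function tends to zero with all derivatives on compact sets.

Use the Cayley transform to identify the sphere minus $P$ with
$\{\operatorname{Im}t=|y|^2\}$. Let $\beta(y,\operatorname{Re}t)$ be a smooth
function with compact support, equal to $1$ near the image of the part of the
sphere outside $\mathcal U$. The hypersurface
$\operatorname{Im}t=|y|^2+\beta E_\eta$, together with $P$, corresponds to the
boundary of a domain $D_\eta$. These domains converge smoothly to the ball, so
they are strongly convex for small $\eta$. For small $\eta$, a neighborhood of
$\p D_\eta\setminus\mathcal U$ in $\p D_\eta$ is biholomorphic to an open subset
of the original hypersurface. Transport $\nu_{n-1}$ to this neighborhood, and
extend it from a slightly smaller one to a smooth positive measure on
$\p D_\eta$. The conclusion follows from Theorem \ref{thm:moduli} and the
locality of the logarithmic term.
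\end{proof}

\begin{rem}
The construction cannot be closed up by taking a compact curve. The hypersurface
is strongly pseudoconvex along a whole fiber when the tangent line to the curve
is positive definite. Such lines form a bounded symmetric domain, so a compact
curve with this property has constant tangent map and is a line. We do not know
whether the logarithmic term can vanish on the entire boundary for families of
bounded domains in $\C^n$ with arbitrarily many moduli.
\end{rem}

\end{document}
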